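\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{assumption}[lem]{Assumption}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\dist}{\operatorname{dist}}

\title{Location and profile of the interface in a delayed monostable reaction-diffusion equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the singular limit $\ep\to0$ of a delayed monostable equation, for which Alfaro and Ducrot obtained a propagating interface when the birth function is increasing and the initial support is convex. We remove the convexity and locate the interface within $O(\ep|\ln\ep|)$. For birth functions with $|f'|\le f'(0)$, monotone or not, we then determine the layer up to a shift $o(\ep)$ away from the cut locus. Its profile is the critical wave, and its position contains explicit terms of order $\ep|\ln\ep|$, $\ep\ln|\ln\ep|$ and $\ep$. This applies to Nicholson's blowflies equation for every delay and every birth rate above the survival threshold.
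\end{abstract}

\section{Introduction}

This paper describes the transition layer that forms, for small $\ep>0$, in the solution $u^\ep$ of
\begin{equation}\label{eq}
\begin{cases}
\partial_tu=\ep\Delta u+\ep^{-1}\left[f(u(t-\ep\tau,x))-u\right],& t>0,\ x\in\R^N,\\
u(\theta,x)=\varphi(\theta/\ep,x),&-\ep\tau\le\theta\le0,\ x\in\R^N.
\end{cases}
\end{equation}
The unknown is the density of adults in a population with birth function $f$ and maturation time $\ep\tau$, where $\tau\ge0$. Throughout,
\begin{equation}\label{f}
f\in C^2([0,M];[0,M]),\quad f(0)=0,\quad f>0\text{ on }(0,M],\quad p:=f'(0)>1.
\end{equation}
The function $\varphi:[-\tau,0]\times\R^N\to[0,M]$ is continuous and vanishes for $x$ outside a nonempty bounded open set $\Omega_0$. We consider two classes of birth functions.
\begin{itemize}
\item[(M)] $M=1$, $f(1)=1$, $f'(1)<1$, and $f'(u)>0$, $f(u)>u$ on $(0,1)$.
\item[(K)] $|f'|\le p$ on $[0,M]$.
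\end{itemize}
To identify the state left behind the interface we also use the following attractivity condition, which is implied by (M).
\begin{itemize}
\item[(G)] $\{1\}$ is the only compact interval $I\subset(0,M]$ with $I\subset f(I)$.
\end{itemize}

The main example is Nicholson's equation, for which $f(u)=u\alpha^{1-u}$. Condition (M) requires $1<\alpha\le e$, whereas (K) holds for all $\alpha>1$ (with $M$ large). Condition (G) holds for $1<\alpha\le e^2$, since then $|f(u)-1|<|u-1|$ for $0<u\ne1$.

Alfaro and Ducrot \cite{AD} studied \eqref{eq} under (M), with $\Omega_0$ smooth and convex. Let $c^*$ be the minimal wave speed. They proved that, uniformly for $t\ge t_0>0$, $u^\ep\to1$ where $\dist(x,\Omega_0)\le c't$ if $c'<c^*$, and $u^\ep\to0$ where $\dist(x,\Omega_0)\ge c't$ if $c'>c^*$. Without delay, the limit goes back to Freidlin \cite{Fr} and to Evans and Souganidis \cite{ES}. For the logistic equation and a convex support, the layer was confined to a strip of width $O(\ep|\ln\ep|)$ in \cite{AD0}. We refer to \cite{AG} for periodic media.

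More is known about the large time behavior of a fixed solution of the Fisher-KPP equation. The logarithmic lag of Bramson \cite{Br} was revisited in \cite{HNRR,NRR}, and its multidimensional version is found in \cite{Ga,Du,RRR}. Hamel and Rossi \cite{HR} gave logarithmic bounds for general initial supports. Mytnik, Roquejoffre and Ryzhik \cite{MRR} expanded the Bramson shift of small one-dimensional data and found an iterated logarithm. With delay, we refer to \cite{TZ} for spreading speeds and to \cite{ST} for convergence to pushed fronts on the line. Benguria and Solar \cite{BS} obtained a logarithmic estimate of level sets and raised the question of the exact lag. See also \cite{FRZ} for a related transport model.

Let us introduce some notation. For $\mu\in\R$, let $\nu(\mu)$ be the real root of $\nu=\mu^2-1+pe^{-\tau\nu}$. The function $\nu$ is strictly convex, $\nu(0)>0$ and $\nu\ge\mu^2-1$. We define $c,\lambda,q,D>0$ by
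\[
c=\min_{\mu>0}\frac{\nu(\mu)}\mu=\frac{\nu(\lambda)}\lambda,\qquad q=pe^{-\lambda c\tau},\qquad D=\frac{\nu''(\lambda)}2=\frac{1+qc^2\tau^2/2}{1+q\tau}.
\]
Under (M), $c^*\ge c$ is the minimal wave speed (see Lemma \ref{waveM}). Under (K) we set $c^*=c$. The two definitions agree when both conditions hold \cite{TPT}.

\begin{assumption}\label{A1}
There is $m>0$ such that $\int_{B_\rho(y)}\varphi(0,x)\,dx\ge\rho^m$ for all small $\rho>0$, uniformly in $y\in\overline{\Omega_0}$. If {\rm(K)} fails, then $\max\varphi<1$.
\end{assumption}

\begin{thm}[Interface for general supports]\label{TA}
Assume {\rm(M)} or {\rm(K)}, and Assumption \ref{A1}. There is $\delta_0>0$ such that, for each $\eta>0$, the following holds for some $C>0$, all small $\ep$, all $t\ge0$ and all $x\in\R^N$.
\begin{itemize}
\item[(i)] If $\dist(x,\Omega_0)\le c^*t-C\ep\ln\frac{2+t}\ep$, then $u^\ep(t,x)\ge\delta_0$. Under {\rm(G)}, in particular under {\rm(M)}, also $|u^\ep(t,x)-1|\le\eta$.
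\item[(ii)] If $\dist(x,\Omega_0)\ge c^*t+C\ep\ln\frac{2+t}\ep$, then $u^\ep(t,x)\le\eta$.
\end{itemize}
\end{thm}

The data considered in \cite{AD} satisfy Assumption \ref{A1} with $m=N+2$. Hence Theorem \ref{TA} contains the main theorem of \cite{AD}. It needs neither convexity nor smoothness of $\Omega_0$, and it includes pushed fronts.

Our second result looks inside the logarithmic strip.

\begin{assumption}\label{A2}
The set $\Omega_0$ has a smooth boundary $\Gamma_0$, with outward normal $\mathbf n$. There are $k>0$ and a continuous function $a>0$ on $[-\tau,0]\times\Gamma_0$ such that $s^{-k}\varphi(\theta,y-s\mathbf n(y))\to a(\theta,y)$ uniformly as $s\to0^+$.
\end{assumption}

If the data of \cite{AD} are $C^1$ on $[-\tau,0]\times\overline{\Omega_0}$, they satisfy this assumption with $k=1$ and $a=|\nabla\varphi|$.

Let $d$ be the signed distance to $\Gamma_0$, negative in $\Omega_0$. Let $\kappa_i$ be the principal curvatures, nonnegative for a convex set. If $x$ has a unique nearest point $\Pi(x)\in\Gamma_0$, put
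\[
J(x)=\prod_{i=1}^{N-1}\big(1+d(x)\kappa_i(\Pi(x))\big).
\]
Let $\cR$ be the set of such points with $d>0$ and $J>0$, that is, the exterior of $\Omega_0$ minus the cut locus. It is open and has full measure in $\R^N\setminus\overline{\Omega_0}$. It is the whole exterior when $\Omega_0$ is convex. For $y\in\Gamma_0$ and $x\in\cR$ we define
\begin{align*}
\bar a(y)&=\frac{\Gamma(k+1)}{\lambda^{k+1}(1+q\tau)}\Big(a(0,y)+q\int_{-\tau}^0a(\theta,y)e^{-\lambda c\theta}d\theta\Big),\\
\cA(x)&=\frac{k\,\bar a(\Pi(x))}{2\lambda\sqrt{\pi J(x)}}\Big(\frac c{D\,d(x)}\Big)^{3/2},\\
Z^\ep(t,x)&=\frac{d(x)-ct}\ep+\frac1\lambda\Big[\Big(k+\frac32\Big)|\ln\ep|-\ln|\ln\ep|-\ln\cA(x)\Big].
\end{align*}
Finally, under (K), let $U:\R\to(0,M]$ be the critical wave (see Lemma \ref{waveK}):
\begin{equation}\label{U}
U''+cU'-U+f(U(\cdot+c\tau))=0,\qquad U(z)\sim ze^{-\lambda z}\ \text{ as }z\to+\infty.
\end{equation}
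It need not be monotone, and it need not converge at $-\infty$.

\begin{thm}[Exact position and profile]\label{TB}
Assume {\rm(K)} and Assumption \ref{A2}. For each compact set $\mathcal K\subset\cR$ and each $Z_0\in\R$,
\[
\lim_{\ep\to0}\ \sup\Big\{\big|u^\ep(t,x)-U(Z^\ep(t,x))\big|:\ t\ge0,\ x\in\mathcal K,\ Z^\ep(t,x)\ge Z_0\Big\}=0.
\]
If {\rm(G)} also holds, then $U(-\infty)=1$ and the restriction $Z^\ep\ge Z_0$ can be dropped.
\end{thm}

\begin{rem}
For $k=1$, the layer has thickness $O(\ep)$ under (G), and it is centered at
\[
d(x)=ct-\frac5{2\lambda}\,\ep|\ln\ep|+\frac1\lambda\,\ep\ln|\ln\ep|+\frac\ep\lambda\ln\cA(x).
\]
Thus the order $\ep|\ln\ep|$ in Theorem \ref{TA} is optimal. To our knowledge Theorem \ref{TB} is new even for the logistic equation without delay. There $f(u)=2u-u^2$, $c=2$, $\lambda=D=1$, and the terms coming from the size of the data agree with the one-dimensional expansion in \cite{MRR}. We do not obtain the exact position when (K) fails, or on the cut locus. In these cases only Theorem \ref{TA} applies.
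\end{rem}

Let us comment on the proof of Theorem \ref{TB}. On the scale of the layer, the data have size $\ep^k$ near $\Gamma_0$. They therefore start at a large distance $L=k|\ln\ep|/\lambda$ ahead of the zone where the nonlinearity matters, and this is why the constant can be computed. Treating that zone as a Dirichlet boundary is an idea of \cite{HNRR}, used for small data in \cite{MRR}. Matching with the wave at an intermediate distance comes from \cite{NRR}. In our setting the delay destroys the reflection symmetry of the linear problem. We use a reflected solution nevertheless, and absorb the defect, together with the geometric errors, in one explicit corrector. The matching relies on the Lipschitz bound (K) instead of monotonicity, in the spirit of \cite{DK,AGT}.

The paper is organized as follows. Section \ref{s:prel} collects comparison principles and facts on travelling waves. Sections \ref{s:low} and \ref{s:up} provide lower and upper barriers and prove Theorem \ref{TA}. In Section \ref{s:edge} we compute the solution ahead of the layer. Theorem \ref{TB} is proved in Section \ref{s:prof}.

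\section{Preliminary}\label{s:prel}

\subsection{Rescaling and comparison}

From now on we work with $u(t,x):=u^\ep(\ep t,\ep x)$. It has initial data $\varphi(\theta,\ep x)$ and solves
\begin{equation}\label{un}
\mathcal N[u]:=(\partial_t-\Delta+1)u-f(u(t-\tau,x))=0.
\end{equation}
By a \emph{solution} we mean a mild solution of \eqref{un} with continuous data valued in $[0,M]$. By Duhamel's formula it exists, is unique and stays in $[0,M]$. Solutions satisfy uniform interior parabolic estimates. In particular $|\nabla u|\le C$ for $t\ge1$. The letters $C$ and $b$ denote positive constants, independent of $\ep$, which may change from line to line.

For a relatively open set $Q\subset(0,T]\times\R^N$, put
\[
\partial_\tau Q:=\big(\overline Q\cup(Q-(\tau,0))\big)\setminus Q.
\]

\begin{lem}[Comparison]\label{comp}
Let $w_1,w_2$ be continuous and bounded above on $Q\cup\partial_\tau Q$, locally $W^{2,1}_{N+1}$ in $Q$, and nonpositive on $\partial_\tau Q$. Suppose that, for some $\Lambda>0$,
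\[
(\partial_t-\Delta+1)w_i\le\Lambda\max(w_1,w_2,0)(t-\tau,x)\quad\text{a.e.\ in }Q,\quad i=1,2.
\]
Then $w_1,w_2\le0$ in $Q$.
\end{lem}

\begin{proof}
Let $S(t)$ be the supremum of $\max(w_1,w_2,0)$ up to time $t$. The maximum principle gives $S(t)\le\Lambda\int_0^tS$, so $S=0$.
\end{proof}

Set $\cL w:=(\partial_t-\Delta+1)w-pw(t-\tau,x)$. Let $g(s)$ be equal to $ps-C_1s_+^2$ for $s\le p/(2C_1)$, and constant afterwards. By \eqref{f}, we can fix $C_1$ so large that $g\le f$ on $[0,M]$. The function $g$ is nondecreasing and Lipschitz, and $g(s)\ge ps-C_1s_+^2$ on $\R$. By Lemma \ref{comp}, a solution $u$ therefore obeys the following rules, provided that the stated order holds on $\partial_\tau Q$.
\begin{itemize}
\item[(C1)] If $\cL\underline u+C_1\underline u_+(t-\tau,x)^2\le0$ in $Q$, then $\underline u\le u$.
\item[(C2)] Under (K), if $\cL\overline u\ge0$ in $Q$, then $u\le\overline u$.
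\item[(C3)] Under (M), with $f(s):=ps$ for $s<0$, the solution lies above sub-solutions and below super-solutions of \eqref{un} with values in $(-\infty,1]$.
\end{itemize}

\subsection{The linearized equation}

Write $x=(x_1,y)$ and $z=x_1-ct+\mathrm{const}$. The relations $\nu(\lambda)=c\lambda$ and $\nu'(\lambda)=c$ read $q=1+c\lambda-\lambda^2$ and $2\lambda=c(1+q\tau)$. Hence, for $w=w(t,z,y)$, we have $\cL(e^{-\lambda z}w)=e^{-\lambda z}Pw$, where
\[
Pw:=w_t-w_{zz}-\Delta_yw+q\big[w+c\tau w_z-w(t-\tau,z+c\tau,y)\big].
\]
If $w=w(z)$ is concave, then $Pw\ge-w''$, and if it is convex, then $Pw\le-w''$. In particular $P1=Pz=0$. Taylor's formula gives
\begin{equation}\label{taylor}
Pw=(1+q\tau)(w_t-Dw_{zz})-\Delta_yw+O\big(\sup(|w_{tt}|+|w_{tz}|+|w_{zzz}|)\big),
\end{equation}
where the supremum is over $[t-\tau,t]\times[z,z+c\tau]$.

For $\mu>0$, let $Y_\mu(x)$ be the mean of $e^{\mu x\cdot e}$ over $e\in\mathbb S^{N-1}$. This function is radially increasing, with $Y_\mu(0)=1$ and $\Delta Y_\mu=\mu^2Y_\mu$. Put $\varrho_\mu:=\mu^{-1}\ln Y_\mu$. By Laplace's method, locally uniformly in $\mu$,
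\begin{equation}\label{Y}
\frac{e^{\mu|x|}}{C(1+|x|)^N}\le Y_\mu\le e^{\mu|x|},\qquad
0\le\frac{\Delta\varrho_\mu}\mu=1-|\nabla\varrho_\mu|^2\le\frac C{1+|x|}.
\end{equation}

\subsection{Travelling waves}

For a given speed $c'$, the Green function $\mathcal G$ of $-\partial_z^2-c'\partial_z+1$ is positive, has integral one, and satisfies $|\mathcal G'|\le C\mathcal G$.

\begin{lem}[Monotone waves]\label{waveM}
Assume {\rm(M)}. There is a minimal speed $c^*\ge c$, with a wave $U_*$ such that
\[
U_*''+c^*U_*'-U_*+f(U_*(\cdot+c^*\tau))=0,\quad U_*'<0,\quad U_*(-\infty)=1,\quad U_*(+\infty)=0.
\]
At $+\infty$, $U_*'/U_*\to-\lambda_*$, where $\lambda_*$ is the largest root of $\nu(\mu)=c^*\mu$. Moreover $U_*''/U_*\to\lambda_*^2$ at $+\infty$, and $|U_*''|\le C|U_*'|\le Ce^{-b|z|}$ on $\R$.
\end{lem}

\begin{proof}
All but the last sentence is contained in \cite[Proposition 1, Theorems 1.1 and 1.4]{TPT}; see \cite{AW} for $\tau=0$. The limit of $U_*''/U_*$ follows from the equation.

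Both $-U_*'$ and $W:=1-U_*$ are convolutions of $\mathcal G$ with nonnegative functions. Hence $|U_*''|\le C|U_*'|$ and $|U_*'|\le CW$. Near $-\infty$ we have $-W''-c^*W'+W\le p_1W(\cdot+c^*\tau)$ with $p_1<1$. For $b$ small and $C$ large, $W-Ce^{bz}$ therefore has no positive maximum, so $W\le Ce^{bz}$.
\end{proof}

The next result is known, together with uniqueness (see \cite{AGT} and its references). We include a short proof.

\begin{lem}[Critical wave]\label{waveK}
Under {\rm(K)}, problem \eqref{U} has a solution with $0<U\le M$.
\end{lem}

\begin{proof}
Take $B$ large, and let $z_1$ be the largest root of $(z+B)e^{-\lambda z}=M$. Set
\[
\overline U=\begin{cases}M,&z\le z_1,\\(z+B)e^{-\lambda z},&z\ge z_1,\end{cases}\qquad
\underline U=\begin{cases}0,&z\le B^2,\\(z-B\sqrt z)e^{-\lambda z},&z\ge B^2.\end{cases}
\]
Then $\underline U\le\overline U$. For $z>B^2$ we have
\[
P(z-B\sqrt z)\le-\tfrac B4z^{-3/2}\le-C_1(z+c\tau)^2e^{-\lambda z}.
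\]
Thus, in the sense of distributions, $-\partial_z^2-c\partial_z+1$ maps $\overline U$ above $\min(M,p\overline U(\cdot+c\tau))$, and maps $\underline U$ below $g(\underline U(\cdot+c\tau))$. Hence $W\mapsto\mathcal G*f(W(\cdot+c\tau))$ preserves the set of continuous functions between $\underline U$ and $\overline U$. This map is continuous and compact for locally uniform convergence. The Schauder--Tychonoff theorem gives a fixed point, which is positive because $\mathcal G>0$.
\end{proof}

\section{Lower barriers for all times}\label{s:low}

We first show that a small amount of population develops in logarithmic time and then persists.

\begin{lem}[Generation and persistence]\label{gen}
There is $\delta_0>0$ such that, for all $R,\eta>0$, the following holds for some $C$. Let $u$ be a solution and $0<\sigma\le1/2$. Suppose that
\[
t_0\ge0\ \text{ and }\int_{B_1(x_0)}u(t_0,\cdot)\ge\sigma,\qquad\text{or that}\qquad t_0\ge1\ \text{ and }\ u(t_0,x_0)\ge\sigma.
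\]
Then, on $[t_0+C|\ln\sigma|,\infty)\times B_R(x_0)$, we have $u\ge\delta_0$ and, under {\rm(G)}, $|u-1|\le\eta$.
\end{lem}

\begin{proof}
By the gradient bound, the second hypothesis implies the first with $\sigma^{N+1}/C$ in place of $\sigma$. So we assume the first.

Let $\Lambda$ be the principal Dirichlet eigenvalue of $B_{R_0}$, and $\phi$ the eigenfunction with $\phi(0)=\max\phi=1$. Fix $R_0$ large and $\alpha,\delta_0$ small so that $1+\alpha+\Lambda+2C_1\delta_0\le pe^{-\alpha\tau}$. For any $K>0$, the function $\beta(t)=2\delta_0/(1+Ke^{-\alpha t})$ satisfies
\[
\beta'\le\alpha\beta,\qquad e^{-\alpha\tau}\beta(t)\le\beta(t-\tau)\le\beta(t)\le2\delta_0.
\]
Hence $\beta(t)\phi(x-x')$ satisfies the inequality in (C1) on $B_{R_0}(x')$.

Since $f\ge0$, the heat kernel gives $u\ge\sigma/C_R$ on $[t_0+1,t_0+1+\tau]\times B_{R+R_0}(x_0)$. We take $K=2\delta_0C_R/\sigma$, move the origin of time to $t_0+1+\tau$, and apply (C1) for each $x'\in B_R(x_0)$. This proves the first claim.

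Assume (G). Let $u$ be an entire solution with values in $[\delta_0,M]$, and let $I=[\inf u,\sup u]$. The formula
\[
u(t)=\int_0^\infty e^{-s}e^{s\Delta}f(u(t-s-\tau))\,ds
\]
gives $I\subset f(I)$, so $u\equiv1$. By compactness there is thus $R'$ such that, for any solution and any $t\ge R'$, the bound $u\ge\delta_0$ on $[t-R',t]\times B_{R'}(x)$ implies $|u(t,x)-1|\le\eta$. It remains to use the first claim with radius $R+R'$.
\end{proof}

\begin{prop}[Propagation from below]\label{below}
Assume {\rm(M)} or {\rm(K)}, and let $\eta>0$. There is $C$ with the following property. If $u$ is a solution and $\int_{B_1(0)}u(0,\cdot)\ge\sigma$ with $0<\sigma\le1/2$, then
\[
t\ge\frac{|x|}{c^*}+C\ln\frac{2+|x|}\sigma
\]
implies $u(t,x)\ge\delta_0$ and, under {\rm(G)}, $|u(t,x)-1|\le\eta$.
\end{prop}

\begin{proof}
Lemma \ref{gen} covers bounded $x$. By the same lemma, it suffices to find, for large $|x|$, a time $1\le t\le|x|/c^*+C\ln(|x|/\sigma)$ at which $u(t,x)\ge|x|^{-C}$. Below, $r:=t+r_0$ with $r_0$ large.

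\medskip\noindent\emph{The case $c^*=c$.} By rotation we may take $x$ on the positive $x_1$-axis. Put $z=x_1-ct$, $X=(z,y)/\sqrt r-e_1$, and
\[
\underline u=e^{-\lambda z}w,\qquad w=\delta_0r^{-K}F(X),\qquad F(X)=e^{-A|X|^2}-e^{-A}.
\]
For $|X|\le1$, formula \eqref{taylor} gives
\[
Pw=\delta_0r^{-K-1}\Big[-(1+q\tau)\big(KF+\tfrac12(X+e_1)\cdot\nabla F+D\partial_1^2F\big)-\sum_{i\ge2}\partial_i^2F+O(r^{-1/2})\Big].
\]
On $|X|=1$, the main part of the bracket is at most $(-4A^2+CA)e^{-A}$, because $(1+q\tau)D\ge1$. Choosing $A$, then $K\ge2$, then $r_0$ large, we get $Pw\le-br^{-K-1}$ for $|X|\le1$. In this set $z\ge0$, so the quadratic term in (C1) is $O(e^{-\lambda z}r^{-2K})$ and is absorbed when $r_0$ is large.

We have $\underline u\le0$ for $|X|\ge1$. For $-\tau\le t\le0$, the function $\underline u_+$ is at most $\delta_0$ and has bounded support. By Lemma \ref{gen} and (C1), there is $t_1\le C|\ln\sigma|$ such that $u(t_1+t,x)\ge\underline u(t,x)$ for $t\ge0$. At $z=1$, $y=0$, this gives
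\[
u(t_1+t,(ct+1)e_1)\ge br^{-K-1/2},
\]
as required.

\medskip\noindent\emph{The case $c^*>c$.} Here (M) holds, and we adapt the barriers of Fife and McLeod \cite{FM} and Rothe \cite{Ro}. Fix $\mu\in(\lambda,\lambda_*)$, so that $\nu(\mu)<c^*\mu$. Let $\psi$ be smooth and nonincreasing, equal to $1$ on $(-\infty,0]$ and to $e^{-\mu\zeta}$ on $[1,\infty)$. Put
\[
\mathcal M\psi:=-\psi''-c^*\psi'+\psi-f'(U_*(\cdot+c^*\tau))\,\psi(\cdot+c^*\tau).
\]
The ratio $\mathcal M\psi/\psi$ tends to $1-f'(1)>0$ at $-\infty$, and to $c^*\mu-\mu^2+1-pe^{-\mu c^*\tau}>0$ at $+\infty$. Since $U_*'<0$, there are $b_2,C_2>0$ with $\mathcal M\psi\ge2b_2\psi-C_2|U_*'|$ on $\R$. With $\langle x\rangle=(1+|x|^2)^{1/2}$, define
\[
\underline u=U_*(\zeta)-\frac Ar\psi(\zeta),\qquad\zeta=\langle x\rangle-c^*r+B\ln r.
\]
We take $r_0$ so large that $B\ln r\le c^*r/2$. In what follows, $o(1)$ is uniform as $r_0\to\infty$, with $A$ and $B$ fixed.

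We have $\zeta(t-\tau,x)=\zeta+c^*\tau-B\ln\frac r{r-\tau}$. Since $U_*$ decreases and $f$ increases,
\[
f(\underline u(t-\tau,x))\ge f(U_*(\zeta+c^*\tau))-\frac Ar\big(f'(U_*(\zeta+c^*\tau))+o(1)\big)\psi(\zeta+c^*\tau).
\]
Next, $|\Delta\langle x\rangle|+|1-|\nabla\langle x\rangle|^2|\le C/\langle x\rangle$, and $\langle x\rangle\ge c^*r/2$ on the support of $\psi'(\zeta)$. Using $|U_*''|\le C|U_*'|$, we obtain
\[
\mathcal N[\underline u]\le-\frac Br|U_*'|+\frac{C|U_*'|}{\langle x\rangle}-\frac Ar\big(\mathcal M\psi+o(1)\psi\big).
\]
The middle term is at most $C_3\psi/r$, with $C_3$ independent of $A$, $B$ and $r_0$. Indeed, if $\langle x\rangle\ge c^*r/4$, we use $|U_*'|\le C\psi$. Otherwise $\zeta\le-c^*r/4$, so $\psi=1$ and $|U_*'|$ is exponentially small in $r$. Thus $\mathcal N[\underline u]\le0$ for $A=C_3/b_2$, $B=C_2A$ and $r_0$ large.

Since $U_*=o(\psi)$ at $+\infty$, the function $\underline u_+$ has compact support and maximum less than $1$ on $[-\tau,0]\times\R^N$. Lemma \ref{gen} and (C3) give $u(t_1+t,x)\ge\underline u(t,x)$ for some $t_1\le C|\ln\sigma|$. For large $|x|$, we have $\zeta=0$ at a time $t\le|x|/c^*+C\ln|x|$. At that time $\underline u\ge U_*(0)/2$.
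\end{proof}

\noindent{\bf Proof of Theorem \ref{TA} (i).} Let $y\in\overline{\Omega_0}$ be nearest to $x$. By Assumption \ref{A1}, the rescaled data have mass at least $\ep^m$ in $B_1(y/\ep)$. We apply Proposition \ref{below}, centered at $y/\ep$, with $\sigma=\ep^m$. Since $2+|x-y|/\ep\le C(2+t)/\ep$ in the region considered, the claim follows.\qed

\section{Upper barriers for all times}\label{s:up}

As $\Omega_0$ need not be convex, we use fronts that converge to a point rather than planar fronts.

\begin{prop}[Propagation from above]\label{above}
Let $u$ be a solution whose initial data vanish in $B_R(x_0)$, where $R\ge0$.
\begin{itemize}
\item[(i)] Under {\rm(K)}, for $0\le\gamma\le\lambda$ and $t\ge0$,
\[
u(t,x_0)\le C(1+R)^Ne^{-(\lambda+\gamma)(R-ct)+C\gamma^2t}.
\]
\item[(ii)] Under {\rm(M)}, suppose that the data are at most $\sigma<1$, and let $\eta>0$. There is $C=C(\sigma,\eta)$ such that $u(t,x_0)\le\eta$ whenever $t\ge0$ and $R\ge c^*t+C\ln(2+t)$.
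\end{itemize}
\end{prop}

\begin{proof}
We take $x_0=0$ and write $Y_\mu(R)$, $\varrho_\mu(R)$ for the values on $|x|=R$.

(i) Apply (C2) to $Me^{\nu(\mu)(t+\tau)}Y_\mu(x)/Y_\mu(R)$ with $\mu=\lambda+\gamma$. Then use \eqref{Y} and $\nu(\mu)\le c\mu+C\gamma^2$.

(ii) Let $\gamma=\lambda_*/2$ and $\varrho=\varrho_\gamma$. By Lemma \ref{waveM}, $U_*''+\gamma U_*'\ge-C|U_*'|$ on $\R$, and $U_*''+\gamma U_*'\ge0$ on some half-line $[z_0,\infty)$ with $z_0\ge1$. Fix $z_1\ge2z_0$ with $U_*(z_1)\le\eta$, and $h\ge0$ with $U_*(-h)\ge\sigma$. We may assume that $R$ is large. Let $X$ solve
\[
X'=-c^*-B/X,\qquad X(-\tau)=\varrho(R)-h,
\]
up to the time $t_1$ at which $X=z_1$. Put $\overline u=U_*(\zeta)$ with $\zeta=X(t)-\varrho(x)$. Since $\zeta(t-\tau,x)\ge\zeta+c^*\tau$, the identity in \eqref{Y} gives
\[
\mathcal N[\overline u]\ge(1-|\nabla\varrho|^2)(U_*''+\gamma U_*')+\frac BX|U_*'|.
\]
This is nonnegative if $\zeta\ge z_0$. If $\zeta\le z_0$, then $|x|\ge\varrho\ge X/2$, so the first term is at least $-C|U_*'|/X$. Hence $\mathcal N[\overline u]\ge0$ for a large fixed $B$.

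For $t\le0$ and $|x|\ge R$ we have $\zeta\le-h$, so $\overline u$ dominates the data. By (C3), $u(t,0)\le U_*(X(t))\le\eta$ for $0\le t\le t_1$.

Finally, $X'\le-c^*$ implies $\int_{-\tau}^{t_1}dt/X\le(\ln R)/c^*$. With \eqref{Y}, this yields $c^*t_1\ge R-C\ln(2+R)$. So $t\le t_1$ whenever $R\ge c^*t+C'\ln(2+t)$ with $C'$ large.
\end{proof}

\noindent{\bf Proof of Theorem \ref{TA} (ii).} Apply Proposition \ref{above} at the point $x/\ep$ and the time $t/\ep$, with $R=\dist(x,\Omega_0)/\ep$. Under (K) we use part (i) with $\gamma=0$, and otherwise we use part (ii).\qed

\section{Accurate barriers ahead of the interface}\label{s:edge}

In this section and the next we assume (K) and Assumption \ref{A2}. The functions $d$, $\Pi$, $J$ are evaluated at $\ep x$. We set
\[
L=\frac k\lambda|\ln\ep|,\quad z=\frac d\ep-ct+L,\quad r=t+L^2,\quad z_b(t)=\frac3\lambda\ln r,\quad\ell=\ep^{-1/3}.
\]
Our goal is the following estimate.

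\begin{prop}[Leading edge]\label{edge}
Let $x_0\in\cR$. Along any family of points $(t,x)$ such that $\ep x\to x_0$ and $\ell/2\le z\le2\ell$,
\[
u(t,x)=(1+o(1))\,\ep^{3/2}|\ln\ep|\,\cA(x_0)\,ze^{-\lambda z}.
\]
\end{prop}

We fix $x_0$ and put $y_0=\Pi(x_0)$. Proposition \ref{above} (i) provides a rough bound, valid for $t\ge0$, $0\le\gamma\le\lambda$ and bounded $\ep x$:
\begin{equation}\label{rough}
e^{\lambda z}u\le C\ep^{-N-k}e^{-\gamma(z-L)+C\gamma^2t}.
\end{equation}

\subsection{A reflected solution of the linear equation}

Let $v(t,z)$ be the bounded solution of $Pv=0$ on the line with
\[
v(\theta,z)=a(\theta,y_0)\,e^{\lambda z}(-z-c\theta)_+^k,\qquad-\tau\le\theta\le0.
\]
We define $V(t,z):=v(t,z-L)-v(t,z+L)$. A Fourier analysis of linear equations of this type was also carried out in \cite{BS}.

\begin{lem}[Estimates on $V$]\label{V}
The function $V$ is bounded uniformly in $\ep$, and the following holds as $\ep\to0$.
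\begin{itemize}
\item[(i)] $|V|\le C(1+t)^{-1/4}e^{-|z|/(2\sqrt r)}$ for $t\ge0$ and $z\in\R$.
\item[(ii)] $V=o(L^{3/2}r^{-5/4})$ uniformly for $t\ge0$ and $|z|\le z_b(t)$.
\item[(iii)] If $\ep t$ has a finite positive limit and $\ell/2\le z\le2\ell$, then
\[
V=(1+o(1))\frac{\bar a(y_0)Lz}{2\sqrt\pi\,(Dt)^{3/2}}.
\]
\end{itemize}
\end{lem}

\begin{proof}
The functions $\exp\big(\mp\gamma z+(\nu(\lambda\pm\gamma)-c(\lambda\pm\gamma))t\big)$ solve $Pw=0$, and Duhamel's formula preserves order. Hence
\begin{equation}\label{vexp}
0\le v\le Ce^{C\gamma^2t-\gamma|z|}\qquad\text{for }0\le\gamma\le\lambda/2.
\end{equation}
The Fourier transform $\hat v(t,\xi)=\int ve^{-i\xi z}dz$ satisfies
\begin{gather*}
\hat v_t=-(\xi^2+iqc\tau\xi+q)\hat v+qe^{ic\tau\xi}\hat v(t-\tau),\\
\hat v(\theta,\xi)=a(\theta,y_0)\,\Gamma(k+1)\,e^{-(\lambda-i\xi)c\theta}(\lambda-i\xi)^{-k-1}.
\end{gather*}
Let $\xi_0>0$. For $|\xi|\ge\xi_0$, the inequality $|\hat v|_t\le-(q+\xi_0^2)|\hat v|+q|\hat v(t-\tau)|$ gives
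\[
|\hat v|\le Ce^{-bt}(1+|\xi|)^{-k-1},
\]
which is integrable in $\xi$ because $k>0$.

For small $\xi$, put $\omega=\nu(\lambda-i\xi)-c(\lambda-i\xi)=-D\xi^2+O(|\xi|^3)$. Then $\chi=e^{-\omega t}\hat v$ solves
\[
\chi_t=q_\xi\big(\chi(t-\tau)-\chi\big),\qquad q_\xi=qe^{ic\tau\xi-\omega\tau}=q+O(\xi).
\]
For $\xi=0$, the only root of $s+q=qe^{-s\tau}$ with $\operatorname{Re}s\ge0$ is the simple root $0$. The spectral gap persists for $|\xi|\le\xi_0$ if $\xi_0$ is small. The spectral decomposition \cite[Chapter 7]{HL} then gives $\chi=\chi_\infty(\xi)+O(e^{-bt})$, uniformly in such $\xi$. Since $\chi+q_\xi\int_{t-\tau}^t\chi$ is conserved, $\chi_\infty(\xi)=\bar a(y_0)+O(\xi)$. Therefore
\[
\big|\hat v-\bar a(y_0)e^{-D\xi^2t}\big|\le C|\xi|e^{-b\xi^2t}+Ce^{-bt}\qquad\text{for }|\xi|\le\xi_0.
\]

Fourier inversion yields $v\le C(1+t)^{-1/2}$. Taking the geometric mean with \eqref{vexp} for $\gamma=r^{-1/2}$, we get (i).

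Let $H_t(z)=(4\pi Dt)^{-1/2}e^{-z^2/(4Dt)}$. Since $|\hat V|=2|\sin(L\xi)||\hat v|$ and the same factor $\sin(L\xi)$ appears for the Gaussian, inversion also gives, for $t\ge1$,
\begin{equation}\label{clt}
\big|V-\bar a(y_0)\big(H_t(z-L)-H_t(z+L)\big)\big|\le C\min(t^{-1},Lt^{-3/2}).
\end{equation}
This proves (iii), because $H_t(z-L)-H_t(z+L)=2H_t(z)e^{-L^2/(4Dt)}\sinh\frac{zL}{2Dt}$.

The difference of Gaussians vanishes at $z=0$, and its derivative is bounded by $C\min(t^{-1},Lt^{-3/2})$. Hence \eqref{clt} implies
\[
|V|\le C(1+|z|)\min(t^{-1},Lt^{-3/2}).
\]
This gives (ii) for $t\ge L^{3/2}$: use the first term of the minimum when $t\le L^2$, and the second when $t\ge L^2$. For $t\le L^{3/2}$ and $|z|\le z_b$, estimate \eqref{vexp} with $\gamma=L^{-3/4}$ gives $|V|\le Ce^{-L^{1/4}/2}=o(1/L)$. This completes the proof of (ii).
\end{proof}

\subsection{A corrector}

Put $s=z/\sqrt r$, $E(s)=(1+s^2/D)^{-2}$ and $F(s)=se^{-s^2/(4D)}$. We define
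\[
\Phi=L^{3/2}r^{-5/4}E(s),\qquad\Psi=\Phi+A\big(2-L^{1/2}r^{-1/4}\big)Lr^{-1}F(s).
\]

\begin{lem}[Corrector]\label{corr}
There is $A>0$ such that, for small $\ep$, $t\ge-\tau$ and $z\ge-z_b(t)$,
\[
\frac\Phi2\le\Psi\le\Phi+CLr^{-3/2}|z|,\qquad\Psi\le Cr^{1/4}\Phi,\qquad P\Psi\ge\frac\Phi{8r}.
\]
\end{lem}

\begin{proof}
The bounds on $\Psi$ follow from $|F|\le\min(|s|,CE)$ and $Lr^{-3/2}z_b=o(L^{3/2}r^{-5/4})$.

The function $r^{-1}F(s)$ solves $w_t=Dw_{zz}$. Hence
\[
\Psi_t-D\Psi_{zz}=L^{3/2}r^{-9/4}\Big(\frac A4F+E_1\Big),\qquad E_1:=-\frac54E-\frac s2E'-DE''.
\]
The ratio $E_1/E$ equals $11/4$ at $s=0$ and tends to $3/4$ at infinity. So we can fix $A$ such that $\frac A4F+E_1\ge E/2$ on $[0,\infty)$. By continuity, $\frac A4F+E_1\ge E/4$ on some half-line $[-s_0,\infty)$ with $s_0>0$. This half-line covers $z\ge-z_b$ when $\ep$ is small.

Finally, $|\partial_t^i\partial_z^j\Psi|\le C_{ij}Lr^{-1-i-j/2}E(s)$, and $E(s)$ changes by a bounded factor under bounded shifts of $(t,z)$. The remainder in \eqref{taylor} is thus $O(Lr^{-5/2}E)=o(\Phi/r)$.
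\end{proof}

\subsection{Construction of the barriers}

\noindent{\bf Proof of Proposition \ref{edge}.} Fix $\delta\in(0,1/2)$. Since $x_0\in\cR$, the normal exponential map is a diffeomorphism near the segment $[y_0,x_0]$, and its inverse is $(\Pi,d)$. So, for small $\rho$, the functions $d$, $\Pi$ and $J>0$ are smooth near the closure of the tube
\[
\mathcal T=\{y+s\mathbf n(y):\ y\in\Gamma_0,\ |y-y_0|<2\rho,\ -\rho<s<d(x_0)+\rho\}.
\]
We also require $|a(\theta,y)/a(\theta,y_0)-1|\le\delta/2$ for $|y-y_0|\le2\rho$. From now on constants may depend on $\delta$, unless we say otherwise. Define
\begin{gather*}
h=J^{-1/2},\qquad\Theta=\exp\big(\ep^{-1/4}(|\Pi-y_0|^2-\rho^2)\big),\\
u^\pm=he^{-\lambda z}\big[(1\pm\delta)V\pm(\delta+\Theta)\Psi\big],\\
Q^\pm=\Big\{(t,x):\ 0<t\le\frac{d(x_0)+\rho/2}{c\ep},\ \ \ep x\in\mathcal T,\ \ z>\mp z_b(t)\Big\}.
\end{gather*}
We claim that $u\le u^+$ in $Q^+$ and $u\ge u^-$ in $Q^-$ when $\ep$ is small.

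\medskip\noindent\emph{Differential inequalities.} In $\mathcal T$ we have $\Delta d=\nabla d\cdot\nabla\ln J$. Hence any product $B$ of $h$ and a function of $\Pi$ satisfies $2\nabla B\cdot\nabla d+B\Delta d=0$. For such $B$ and for $w=w(t,z)$, the terms of order $\ep$ cancel:
\[
\cL\big(B(\ep x)e^{-\lambda z}w\big)=e^{-\lambda z}\big(B\,Pw-\ep^2w\,\Delta B\big).
\]
For $B=(\delta+\Theta)h$ we have $|\Delta B|\le C\ep^{-1/2}B$. Since $PV=0$, Lemma \ref{corr} gives
\[
\pm e^{\lambda z}\cL u^\pm\ge(\delta+\Theta)h\Big(\frac\Phi{8r}-C\ep^{3/2}\Psi\Big)-C\ep^2|V|.
\]
In $Q^\pm$ we have $r\le C/\ep$, so $\ep^{3/2}\Psi\le C\ep^{1/4}\Phi/r$. By Lemma \ref{V} (i) and $r\le L^2(1+t)$,
\[
\ep^2|V|\le C\ep^2L^{1/2}r^{-1/4}E(s)\le CL^{-1}\Phi/r.
\]
Thus $\pm e^{\lambda z}\cL u^\pm\ge b\Phi/r$, and $u^+$ satisfies the inequality in (C2).

In $Q^-$ we have $u^-(t-\tau,x)\le Ce^{-\lambda z}$, because $V$ is bounded and $\Psi>0$. Moreover $z\ge z_b$ implies $e^{-\lambda z}\le Cr^{-3}E(s)=o(\Phi/r)$. So $u^-$ satisfies the inequality in (C1).

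\medskip\noindent\emph{Ordering on $\partial_\tau Q^\pm$.} The delay increases $z$ by $c\tau$, and $0<z_b'<c$ for small $\ep$. Hence a point of $Q^\pm-(\tau,0)$ belongs either to $Q^\pm$ or to the initial layer $-\tau\le t\le0$. Also $d\ge-2\ep L$ on $Q^\pm\cup\partial_\tau Q^\pm$, so the end $d=-\rho$ of the tube is never reached. Four parts remain. On each of them $\Phi\ge\ep^C$.
\begin{itemize}
\item In the initial layer, $v(t,z+L)=0$ and $e^{-\lambda L}=\ep^k$. Thus $e^{-\lambda z}V=a(t,y_0)(-d)_+^k$. Where $d<0$, we have $d\to0$ and $h\to1$ uniformly. Assumption \ref{A2} and the choice of $\rho$ give $u^-\le u\le u^+$.
\item On $z=\mp z_b(t)$, Lemma \ref{V} (ii) gives $V=o(\Phi)$. Hence $u^-\le0$ on $z=z_b$. On $z=-z_b$ we get $u^+\ge br^3\Phi\ge M$.
\item On $|\Pi-y_0|=2\rho$, we have $\Theta=e^{3\rho^2\ep^{-1/4}}$. So $\Theta\Psi$ exceeds every power of $1/\ep$. The order follows from the boundedness of $V$ and from \eqref{rough} with $\gamma=0$.
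\item On $d=d(x_0)+\rho$, we have $z\ge\rho/(2\ep)$. Lemma \ref{V} (i) and \eqref{rough} with $\gamma=\sqrt\ep$ give $|V|+e^{\lambda z}u\le Ce^{-b/\sqrt\ep}=o(\Phi)$, and the order follows.
\end{itemize}
Rules (C1) and (C2) now prove the claim.

\medskip\noindent\emph{Conclusion.} The points considered in the proposition satisfy $\ep t\to d(x_0)/c$. They lie in $Q^-\subset Q^+$ for small $\ep$, and $\Theta\to0$ along them. At these points
\[
\Phi=O(L^{3/2}\ep^{5/4})=o(L\ell\ep^{3/2}).
\]
By Lemma \ref{V} (iii) and Lemma \ref{corr}, $\Psi\le C_4V$ there, with $C_4$ independent of $\delta$. Hence, for small $\ep$,
\[
|e^{\lambda z}u-hV|\le(1+2C_4)\,\delta\,hV.
\]
Lemma \ref{V} (iii) also gives $hV=(1+o(1))\ep^{3/2}|\ln\ep|\cA(x_0)z$. Since $\delta$ is arbitrary, the proposition is proved.\qed

\section{Convergence to the wave profile}\label{s:prof}

We now carry the information obtained at distance $\ell$ back to the layer.

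\begin{prop}[Matching]\label{match}
Suppose that $\ep x_\ep\to x_0\in\cR$ and that $Z_\ep:=Z^\ep(\ep t_\ep,\ep x_\ep)$ is bounded. Then $u(t_\ep,x_\ep)-U(Z_\ep)\to0$.
\end{prop}

\begin{proof}
Choose orthonormal coordinates $(s,y)$ centered at $x_\ep$, with the $s$-axis along $\nabla d(\ep x_\ep)$. Put
\[
\zeta=s-c(t-t_\ep)+Z_\ep,\qquad t_1=t_\ep-\ep^{-3/4},\qquad\ell_1=\ep^{-2/5}.
\]
Then $U(\zeta)$ solves \eqref{un}. Fix $R>\sup|Z_\ep|$ and $\delta>0$, and let
\[
Q=\{t_1<t\le t_\ep,\ \ -R<\zeta<\ell,\ \ |y_i|<\ell_1\text{ for all }i\}.
\]
On $Q\cup\partial_\tau Q$ we have $\ep x\to x_0$ uniformly, and $-R\le\zeta\le\ell+c\tau$. Along the $s$-axis, $d$ is affine and $\nabla d$ is constant. Therefore
\[
\frac{d(\ep x)}\ep=\frac{d(\ep x_\ep)}\ep+s+O(\ep\ell_1^2).
\]
By the definition of $Z^\ep$, it follows that, uniformly,
\begin{equation}\label{zz}
z=\zeta+\frac1\lambda\ln\big(\ep^{3/2}|\ln\ep|\,\cA(x_0)\big)+o(1).
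\end{equation}

Let $W=e^{\lambda\zeta}|u-U(\zeta)|$. For small $\ep$, we have three bounds on $Q\cup\partial_\tau Q$.
\begin{itemize}
\item On $\zeta=-R$, $W\le Me^{-\lambda R}$.
\item On $\ell\le\zeta\le\ell+c\tau$, $W\le\delta\zeta$. Indeed, both $e^{\lambda\zeta}u$ and $e^{\lambda\zeta}U$ equal $(1+o(1))\zeta$ there, by Proposition \ref{edge}, \eqref{zz} and \eqref{U}. The convergence is uniform because Proposition \ref{edge} holds along every family of points.
\item Everywhere, $W\le\ep^{-N-k-2}$, by \eqref{rough} and \eqref{zz}.
\end{itemize}
Define
\[
\overline W=Me^{-\lambda R}+\delta(\zeta+R)+2\ep^{-N-k-2}\cos\Big(\frac\zeta{2\ell}\Big)\Big[e^{-\beta(t-t_1)/\ell^2}+\sum_{i=1}^{N-1}\frac{\cosh(\beta y_i/\ell)}{\cosh(\beta\ell_1/\ell)}\Big].
\]
On $[-R,\ell+c\tau]$, the cosine is concave and at least $1/2$. Thus $W\le\overline W$ on $\partial_\tau Q$, and
\[
P\cos\frac\zeta{2\ell}\ge\frac1{4\ell^2}\cos\frac\zeta{2\ell}.
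\]
Multiplying the cosine by one of the terms in the bracket changes the coefficient $1/(4\ell^2)$ by $O(\beta/\ell^2)$. Hence $P\overline W\ge0$ in $Q$ for a small fixed $\beta>0$.

By (K), the two functions $w_\pm=\pm(u-U(\zeta))-e^{-\lambda\zeta}\overline W$ satisfy
\[
(\partial_t-\Delta+1)w_\pm\le p\max(w_+,w_-)(t-\tau,x)\quad\text{in }Q.
\]
Lemma \ref{comp} gives $W\le\overline W$ in $Q$. At $(t_\ep,x_\ep)$, the bracket is $O(e^{-\beta\ep^{-1/12}}+e^{-\beta\ep^{-1/15}})$. Consequently
\[
\limsup_{\ep\to0}\ e^{\lambda Z_\ep}|u(t_\ep,x_\ep)-U(Z_\ep)|\le Me^{-\lambda R}+2\delta R.
\]
We let $\delta\to0$, and then $R\to\infty$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{TB}.} Consider any sequence $\ep\to0$, with $t_\ep\ge0$ and $\ep x_\ep\in\mathcal K$. After extraction, $\ep x_\ep$ converges, and $Z_\ep$ is either bounded or tends to $\pm\infty$. The bounded case is Proposition \ref{match}. For the other cases, note that the phase $Z^\ep(\ep t,\ep x_\ep)$ decreases in $t$ at the rate $c$.

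Suppose that $Z_\ep\to+\infty$, so that $U(Z_\ep)\to0$. Assume by contradiction that $u(t_\ep,x_\ep)\ge\sigma>0$ along a subsequence. By \eqref{rough}, $t_\ep\ge1$ for small $\ep$. Choose $Z_1$ with $U(Z_1)<\delta_0$. The phase takes the value $Z_1$ at a time $t_\ep'$ with $t_\ep'-t_\ep\to\infty$. Lemma \ref{gen} gives $u(t_\ep',x_\ep)\ge\delta_0$, which contradicts Proposition \ref{match}. This proves the first statement.

Suppose finally that (G) holds and $Z_\ep\to-\infty$. The phase vanishes at a time $t_\ep'\ge1$ with $t_\ep-t_\ep'\to\infty$. By Proposition \ref{match}, $u(t_\ep',x_\ep)\to U(0)>0$. Lemma \ref{gen} then gives $u(t_\ep,x_\ep)\to1$. The same lemma, applied to the solution $U(x_1-ct)$, gives $U(-\infty)=1$. The proof is complete.\qed

\end{document}
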